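\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem*{iproposition}{Proposition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\BB{\mathbb{B}}
\def\E{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Oc{\mathcal{O}}
\def\Qc{\mathcal{Q}}
\def\Rc{\mathcal{R}}
\def\gf{\mathfrak{g}}
\def\nf{\mathfrak{n}}
\def\uf{\mathfrak{u}}
\def\Fb{\breve{F}}
\def\Ad{\mathrm{Ad}}
\def\Fil{\mathrm{Fil}}
\def\BpdR{B_{\mathrm{dR}}^+}
\def\e{\epsilon}

\begin{document}

\title[The Fargues-Rapoport conjecture via generic points]{The Fargues-Rapoport conjecture in the non-basic case via generic points}
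\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's criterion for the equality of the admissible and weakly admissible loci in a minuscule $p$-adic flag variety. In the non-basic case, the two loci are separated by a Zariski generic point, which we produce with an explicit automorphism of a $G$-bundle on the Fargues-Fontaine curve. The argument is uniform in the root system. A proof of the basic case, due to Chen, Fargues and Shen, is included.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over a $p$-adic field $F$, and let $\mu$ be a minuscule cocharacter of $G$. An element $b\in G(\Fb)$ determines two open subspaces
\[\Fc(G,\mu,b)^a\subseteq \Fc(G,\mu,b)^{wa}\]
of the adic flag variety $\Fc(G,\mu)$. The weakly admissible locus $\Fc(G,\mu,b)^{wa}$ of Rapoport and Zink (\cite{RZ}) is cut out by Fontaine's inequalities for filtered isocrystals. The admissible locus $\Fc(G,\mu,b)^a$ consists of the points $x$ at which the modification $\E_{b,x}$ of the $G$-bundle $\E_b$ on the Fargues-Fontaine curve is semi-stable of slope zero. Classical points do not distinguish them (\cite{CF}), and yet they are usually different.

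Hartl determined when they are equal for $\mathrm{GL}_n$ (\cite{Har}). For general $G$ and basic $b$, Fargues and Rapoport predicted that equality is governed by full Hodge-Newton decomposability, a condition studied by G\"ortz, He and Nie (\cite{GHN}). This was proved by Chen, Fargues and Shen (\cite{CFS}), and again by Viehmann (\cite{Vi}). Chen then removed the assumption on $b$. We state her result here for quasi-split $G$ and $[b]\in B(G,\mu)$. Its two general forms are Theorems \ref{thm_main} and \ref{thm_general}.

\begin{itheorem}[\cite{Ch}, Theorem 4.1]
Let $M$ be the standard Levi subgroup for which $(M,\mu,b)$ is Hodge-Newton indecomposable. The loci $\Fc(G,\mu,b)^a$ and $\Fc(G,\mu,b)^{wa}$ are equal exactly when $b$ is basic in $M$ and $B(M,\mu)$ is fully Hodge-Newton decomposable.
\end{itheorem}

The purpose of this article is to give a simpler proof. The hard part of \cite{Ch} is the following statement.

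\begin{iproposition}[Proposition \ref{prop_key}]
If $b$ is not basic in $M$, then some weakly admissible point is not admissible.
\end{iproposition}

Chen's idea, which we keep, is that automorphisms of $\E_b$ preserve admissibility but need not preserve weak admissibility. To exploit it, she first finds a point in a minimal non-basic Newton stratum, where there is only one destabilizing reduction to control. This rests on estimates checked separately for each Dynkin diagram (\cite{Ch}, Lemmas 4.6 and 4.7). She then moves the point using the slope filtration of $\mathrm{Aut}(\E_b)$. Wu has recently extended the theorem to non-minuscule $\mu$ (\cite{Wu}), a case that we do not consider. His proof also goes through a minimal non-basic stratum, which he reaches by means of extensions of bundles and a duality for spaces of local shtukas.

We need no information on Newton strata for non-basic $b$, because we check weak admissibility in another way: \emph{a Zariski generic point is weakly admissible}. Let $L$ be the centralizer of the Newton point $\nu_b$, and let $U$ be the unipotent group whose roots are negative on $\nu_b$. If $b$ is not basic in $M$, then for degree reasons no point of $\Fc(L,\mu)\subseteq\Fc(G,\mu)$ is admissible. On the other hand, $U\cdot\Fc(L,\mu)$ is Zariski dense in $\Fc(G,\mu)$. So it is enough to have an automorphism of $\E_b$ whose value at $\infty$ is a generic point of $U$. We write one down as the exponential of a series, and prove that it is generic by looking at one coefficient.

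Once the proposition is known, the reduction to a Levi subgroup is needed only for $L$. We obtain it, for both loci at once, from the fact that an extension of objects of degree zero is semi-stable if and only if its graded pieces are. This replaces the study of parabolic local Shimura varieties and of pairs of reductions in \cite{Ch}, \S3. Similar degree zero arguments are well known; see for instance \cite{Shr}, Proposition D. There remains the basic case, for which we give a condensed version of the argument of \cite{CFS}. Thus we assume neither the main theorem of \cite{CFS} nor any result of \cite{Ch} or \cite{Wu}.

Sections \ref{sec_bundles} and \ref{sec_loci} collect the general facts on $G$-bundles and on the two loci that we use. Section \ref{sec_HN} contains a numerical form of full Hodge-Newton decomposability and the reduction to $L$. Section \ref{sec_basic} treats basic $b$. The main theorems and the proposition above are proved in section \ref{sec_main}.

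\section*{Notations}

\begin{itemize}
\item $F$ is a finite extension of $\Q_p$, with uniformizer $\pi$, residue field of order $q$ and absolute Galois group $\Gamma$. We write $k$ for the completion of $\overline F$, and $\Fb\subset k$ for the completed maximal unramified extension, with Frobenius $\sigma$. The letters $C$, $C_0$ denote complete algebraically closed extensions of $k$.
\item $G$ is a connected reductive group over $F$ with Lie algebra $\gf$. It is quasi-split unless we say otherwise. Representations and standard Levi subgroups are defined over $F$.
\item $A\subseteq T\subseteq B$ are a maximal split torus, its centralizer and a Borel subgroup. We write $\Phi$, $\Phi^\vee$, $\Delta$ for the absolute roots, coroots and simple roots, $W$ for the absolute Weyl group and $w_0$ for its longest element. A subscript $M$ refers to a standard Levi subgroup $M$.
\item In $X_*(T)_\Q$, the relation $\lambda\leq\lambda'$ means that $\lambda'-\lambda$ is a non-negative combination of simple coroots. A cocharacter $\lambda$ has Galois average $\lambda^\diamond\in X_*(A)_\Q$ and class $\lambda^\sharp\in\pi_1(G)_\Gamma$. The parabolic subgroup $P_\lambda$ has as roots the $\alpha$ with $\langle\alpha,\lambda\rangle\geq0$.
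\item $\mu\in X_*(T)$ is dominant and minuscule, and $\Fc(G,\mu)(C)=G(C)/P_\mu(C)$.
\item $I$ is the set of $\Gamma$-orbits in $\Delta$. For $i\in I$, let $Q_i=M_iN_i$ be the maximal standard parabolic subgroup with $\Delta_{M_i}=\Delta\setminus i$, and $\nf_i=\mathrm{Lie}\,N_i$. Let $\omega_i\in\Q\Phi$ be the sum of the fundamental weights indexed by $i$. The character $\det\nf_i$ is a positive multiple of $\omega_i$. We put $m_i=\langle\omega_i,\mu\rangle$.
\item $v_i\in\Q\Phi^\vee$ is the sum of the fundamental coweights indexed by $i$, rescaled so that $\langle\omega_i,v_i\rangle=1$. It is dominant, its centralizer is $M_i$, and $v_i\geq0$.
\end{itemize}

\section{$G$-bundles and their modifications}\label{sec_bundles}

\subsection{Kottwitz sets}
We refer to \cite{Ko1}, \cite{Ko2}. A class $[b]\in B(G)$ has a dominant Newton point $\nu_b\in X_*(A)_\Q$ and an invariant $\kappa_G(b)\in\pi_1(G)_\Gamma$, with the same image in $\pi_1(G)_\Gamma\otimes\Q$. It is basic if $\nu_b$ is central. Each $\kappa\in\pi_1(G)_\Gamma$ is the invariant of exactly one basic class, whose Newton point we denote by $z_\kappa$. Put
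\[A(G,\mu)=\{[b]\mid\nu_b\leq\mu^\diamond\},\qquad B(G,\kappa,\mu^\diamond)=\{[b]\in A(G,\mu)\mid\kappa_G(b)=\kappa\},\]
and $B(G,\mu)=B(G,\mu^\sharp,\mu^\diamond)$.

The weight $\omega_i$ is $\Gamma$-invariant and maps the coroot lattice onto $\Z$. Hence
\[\omega_i(\kappa):=\{\langle\omega_i,\lambda\rangle\mid\lambda\in X_*(T),\ \lambda^\sharp=\kappa\}\]
is a coset of $\Z$ in $\Q$. Given $s=\langle\omega_i,\lambda\rangle$ in this coset, consider the basic class of $M_i$ whose invariant is the class of $\lambda$. It provides
\begin{equation}\label{eq_element}
b'\in M_i(\Fb)\quad\text{with $\kappa_G(b')=\kappa$ and Newton cocharacter $z_\kappa+sv_i$.}
\end{equation}

\subsection{Bundles}
Let $X=\mathrm{Proj}\bigoplus_{d\geq0}\BB_C^{\varphi=\pi^d}$ be the Fargues-Fontaine curve of $C^\flat$ (\cite{FF}). Here $\BB_C$ is the completion of $W_{\Oc_F}(\Oc_{C^\flat})[1/\pi,1/[\varpi]]$, for a pseudo-uniformizer $\varpi$, with respect to the norms $|\sum[a_n]\pi^n|_\rho=\sup|a_n|\rho^n$, $0<\rho<1$. The continuous $\Fb$-algebra map $\theta:\BB_C\to C$, $[a]\mapsto a^\sharp$, defines a point $\infty\in X$ of degree one. Its completed local ring is $\BpdR$, with uniformizer $t$. We have $H^0(X,\Oc_X)=F$, and semi-stable vector bundles of slope zero are trivial.

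For $b\in G(\Fb)$ and a representation $V$, let $\E_b(V)$ be the vector bundle of the graded module $\bigoplus_d(V\otimes_F\BB_C)^{b\varphi=\pi^d}$. Its slopes are the opposites of those of the isocrystal $(V_{\Fb},b\sigma)$. This defines a $G$-bundle $\E_b$, trivialized over $\BpdR$. By Fargues' theorem (\cite{Fa}), $b\mapsto\E_b$ identifies $B(G)$ with the set of isomorphism classes of $G$-bundles, and basic classes correspond to semi-stable bundles. We put $\kappa(\E_b)=\kappa_G(b)$.

The \emph{degree} of a reduction $\Qc$ of a $G$-bundle $\E$ to $Q_i$ is $\deg\Qc=\frac1n\deg\,(n\omega_i)_*\Qc$, for $n$ sufficiently divisible.

\begin{proposition}[\cite{Fa}; \cite{CFS}, \S\S1.3--1.5]\label{prop_reductions}
Let $\E$ be a $G$-bundle on $X$.
\begin{enumerate}
\item $\E$ is semi-stable if and only if all its reductions to the $Q_i$ have degree $\leq0$.
\item Every reduction $\Qc$ of $\E$ to $Q_i$ satisfies $-\deg\Qc\in\omega_i(\kappa(\E))$.
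\item Let $\Qc$ be a reduction to $Q_i$ of degree $e>0$ such that $\Qc\times^{Q_i}M_i$ is semi-stable. If $\Rc$ is a reduction to $Q_j$ of degree $e'$, then $e'v_j\leq ev_i$. Equality implies $j=i$ and $\Rc=\Qc$.
\end{enumerate}
\end{proposition}

For (2), recall that $\kappa(\E)=-c_1^G(\E)$ depends only on the class of $\E$ in $H^1(X,[G_{sc}\to G])$. As $N_i$ lifts to $G_{sc}$, it is the image of $\kappa(\Qc\times^{Q_i}M_i)\in\pi_1(M_i)_\Gamma$, on which $\omega_i$ takes the value $-\deg\Qc$. In (3), $\Qc$ is the Harder-Narasimhan reduction, and the assertion is its usual maximality property (\cite{Sch}, Theorem 4.5.1, as stated for $X$ in \cite{CFS}, \S1.3).

\subsection{Modifications}
This subsection and section \ref{sec_loci} apply equally to $-\mu$, with $A(G,-\mu):=A(G,-w_0\mu)$.

Let $x=gP_\mu\in\Fc(G,\mu)(C)$, and lift $g$ to $\tilde g\in G(\BpdR)$. The $G$-bundle $\E_{b,x}$ agrees with $\E_b$ away from $\infty$, and the completed stalk of $\E_{b,x}(V)$ at $\infty$ is the lattice
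\[\tilde g\,\mu(t)^{-1}(V\otimes_F\BpdR).\]
Since $\mu$ is minuscule, this depends only on $x$. One obtains in this way all modifications of $\E_b$ of type $\mu$, and $\kappa(\E_{b,x})=\kappa_G(b)-\mu^\sharp$ (\cite{CS}, Lemmas 3.4.4 and 3.5.5). The inverse of a modification of type $-\mu$ has type $\mu$.

Suppose that $\gamma\in G(\BB_C)$ satisfies $b\varphi(\gamma)b^{-1}=\gamma$. Then $\gamma$ is an automorphism of $\E_b$, and it carries the lattice defined by $\tilde g$ to the one defined by $\gamma\tilde g$. Therefore
\begin{equation}\label{eq_action}
\E_{b,x}\simeq\E_{b,\theta(\gamma)x}.
\end{equation}

As $G/Q_i$ is proper, reductions to $Q_i$ over $X\setminus\{\infty\}$ extend uniquely to $X$. This gives a bijection $\Qc\mapsto\Qc_x$ from the reductions of $\E_b$ to those of $\E_{b,x}$. The fibre of $\Qc$ at $\infty$ is a coset $hQ_i$ with $h\in G(C)$. By the Bruhat decomposition we can choose $h$, and $w\in W$, so that $x=hwP_\mu$. Then
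\begin{equation}\label{eq_degree}
\deg\Qc_x=\deg\Qc+\langle\omega_i,w\mu\rangle.
\end{equation}
Indeed, if a section $\tilde h$ of $\Qc$ over $\BpdR$ lifts $h$, then $\tilde h\cdot(w\mu)(t)^{-1}$ is a section of $\Qc_x$ over $\BpdR$ (cf. \cite{CFS}, Lemma 2.6).

\section{Admissibility and weak admissibility}\label{sec_loci}

A point $x=gP_\mu$ defines on each $V_C$ the decreasing filtration $\Fil_x$ by the weights of $g\mu g^{-1}$. Let $D_{b,x}(V)$ be the filtered isocrystal $(V_{\Fb},b\sigma,\Fil_x)$. A subisocrystal $D$, with the induced filtration, has degree $t_H(D)-t_N(D)$. Here $t_H(D)=\sum_n n\dim\mathrm{gr}^nD_C$, and $t_N(D)$ is the sum of the slopes of $D$. We have
\begin{equation}\label{eq_total}
\deg D_{b,x}(V)=\deg\E_{b,x}(V)=\langle\det V,\mu^\diamond-\nu_b\rangle.
\end{equation}

\begin{definition}
The point $x$ is \emph{weakly admissible} (resp. \emph{admissible}) if $D_{b,x}(V)$ (resp. $\E_{b,x}(V)$) is semi-stable of degree zero for every representation $V$.
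\end{definition}

Replacing $b$ by a $\sigma$-conjugate translates both sets of points by the same element of $G(\Fb)$. We use the following standard facts. The first two do not require $G$ to be quasi-split.

\begin{proposition}\label{prop_loci}
Let $[b]\in A(G,\mu)$.
\begin{enumerate}
\item The two conditions define non-empty partially proper open subspaces $\Fc(G,\mu,b)^a\subseteq\Fc(G,\mu,b)^{wa}$ of $\Fc(G,\mu)$. In particular, these are equal if and only if they have the same $C$-points for all $C$.
\item Both conditions can be tested on $V=\gf$ alone, and $x$ is admissible if and only if $\E_{b,x}$ is semi-stable.
\item If $x$ is not weakly admissible, there are $i\in I$ and $g\in G(\Fb)$ with $g^{-1}b\sigma(g)\in M_i(\Fb)$ such that the resulting reduction $\Qc$ of $\E_b$ to $Q_i$ has $\deg\Qc_x>0$.
\end{enumerate}
\end{proposition}

For (1), see \cite{RZ}, Proposition 1.36, \cite{RV}, Proposition 3.1, and \cite{CFS}, \S3, which builds on \cite{KL} and \cite{CF}. Part (2) is \cite{DOR}, Corollary 9.2.26, for weak admissibility. For admissibility it holds because $\kappa(\E_{b,x})$ is torsion. Part (3) is \cite{CFS}, Proposition 2.7, with the dominant character appearing there expanded in fundamental weights.

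A $C$-point of an irreducible variety over $C_0\subseteq C$ is called \emph{generic over $C_0$} if it lies on no proper closed subvariety defined over $C_0$. The next lemma is the familiar semicontinuity of $t_H$ (cf. \cite{FR}).

\begin{lemma}\label{lem_generic}
Let $[b]\in A(G,\mu)$. Every $x\in\Fc(G,\mu)(C)$ which is generic over $k$ is weakly admissible.
\end{lemma}

\begin{proof}
The degrees (\ref{eq_total}) vanish. Fix a subisocrystal $D\subseteq V_{\Fb}$. For $n_0\ll0$ we have
\[t_H(D)=n_0\dim D+\sum_{n>n_0}\dim(D_C\cap\Fil_x^n).\]
So the inequality $t_H(D)>t_N(D)$ defines a Zariski closed subset of the flag variety over $k$. This subset is proper because weakly admissible points exist. Hence it contains no generic point.
\end{proof}

\section{Hodge-Newton decomposability and reduction to a Levi subgroup}\label{sec_HN}

Let $[b]\in A(G,\mu)$, and let $M_b$ be the centralizer of $\nu_b$. We choose the representative $b$ in $M_b(\Fb)$, with Newton cocharacter equal to $\nu_b$ (\cite{Ko1}, \S6).

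\begin{definition}
The triple $(G,\mu,b)$ is \emph{HN-decomposable} if $\mu^\diamond-\nu_b\in\Q\Phi_M^\vee$ for some proper standard Levi subgroup $M\supseteq M_b$, and \emph{HN-indecomposable} if not. The set $B(G,\kappa,\mu^\diamond)$ is \emph{fully HN-decomposable} if all its non-basic elements give HN-decomposable triples.
\end{definition}

The following is a form of the minute criterion of \cite{GHN}; see also \cite{CFS}, \S4.

\begin{lemma}\label{lem_minute}
Suppose that $\kappa-\mu^\sharp$ is torsion. Then $B(G,\kappa,\mu^\diamond)$ is fully HN-decomposable if and only if there are no $i\in I$ and $s\in\omega_i(\kappa)$ with $0<s<m_i$.
\end{lemma}

\begin{proof}
The $W_{M_i}$-average of the dominant vector $\mu^\diamond$ is $z_\kappa+m_iv_i$, so that
\begin{equation}\label{eq_average}
z_\kappa+m_iv_i\leq\mu^\diamond.
\end{equation}
Given $i$ and $s$ as in the statement, the element $b'$ of (\ref{eq_element}) therefore lies in $B(G,\kappa,\mu^\diamond)$, and $M_{b'}=M_i$. It is HN-indecomposable, since $M_i$ is maximal and $\langle\omega_i,\mu^\diamond-\nu_{b'}\rangle=m_i-s\neq0$.

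Conversely, let $[b']\in B(G,\kappa,\mu^\diamond)$ be non-basic and HN-indecomposable. Choose $i$ with $M_{b'}\subseteq M_i$, and put
\[s=\langle\omega_i,\nu_{b'}\rangle=\langle\omega_i,\kappa_{M_i}(b')\rangle\in\omega_i(\kappa).\]
As $\mu^\diamond-\nu_{b'}$ is $\geq0$ and does not lie in $\Q\Phi^\vee_{M_i}$, we have $s<m_i$. The dominant vector $\nu_{b'}-z_\kappa$ is a non-negative combination of simple coroots. It pairs positively with each $\alpha\in i$, so $\alpha^\vee$ occurs in it. Thus $s>0$.
\end{proof}

Write $L=M_b$. Let $U$ be the unipotent subgroup whose roots are the $\alpha$ with $\langle\alpha,\nu_b\rangle<0$, and let $\uf$ be its Lie algebra. Then $UL$ is a parabolic subgroup over $F$, and it contains the Borel subgroup opposite to $B$. We identify $\Fc(L,\mu)$ with $LP_\mu/P_\mu\subseteq\Fc(G,\mu)$. Since $L$ is reductive, every representation of $L$ is a direct summand of the restriction of a representation of $G$.

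\begin{proposition}[cf. \cite{Ch}, Proposition 3.7]\label{prop_Levi}
Suppose that $\mu^\diamond-\nu_b\in\Q\Phi_L^\vee$.
\begin{enumerate}
\item Every weakly admissible $x\in\Fc(G,\mu)(C)$ has the form $uy$ with $u\in U(C)$ and $y\in\Fc(L,\mu)(C)$.
\item A point $uy$ of this form is admissible (resp. weakly admissible) for $G$ if and only if $y$ is so for $L$.
\end{enumerate}
Consequently the two loci are equal for $(G,\mu,b)$ if and only if they are equal for $(L,\mu,b)$.
\end{proposition}

\begin{proof}
(1) Write $x=hwP_\mu$ with $h\in(UL)(C)$ and $w\mu$ dominant for $L$. The character $\chi=\det\uf$ of $L$ is zero on the simple coroots of $L$ and negative on the others. The subisocrystal $\uf_{\Fb}\subseteq\gf_{\Fb}$ has
\[t_H=\langle\chi,w\mu\rangle,\qquad t_N=\langle\chi,\nu_b\rangle=\langle\chi,\mu\rangle.\]
Hence $\langle\chi,\mu-w\mu\rangle\geq0$, and $\mu-w\mu\geq0$ involves only simple coroots of $L$. It follows that $\langle\alpha,w\mu\rangle\geq\langle\alpha,\mu\rangle\geq0$ for $\alpha\in\Delta\setminus\Delta_L$. So $w\mu$ is dominant. Therefore $w\mu=\mu$ and $x=hP_\mu$.

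(2) Decompose a representation of $G$ into weight spaces for $\nu_b$, say $V=\bigoplus_aV_a$. The subspaces $\bigoplus_{a'\leq a}V_{a'}$ are stable under $UL$, and $U$ acts trivially on their successive quotients. Write $y=lP_\mu$ with $l\in L(C)$, and lift $u$ and $l$ to $U(\BpdR)$ and $L(\BpdR)$. The definitions then show that $\E_{b,uy}(V)$ is a successive extension of the $\E_{b,y}(V_a)$. Likewise $D_{b,uy}(V)$ is a successive extension of the $D_{b,y}(V_a)$, strictly compatible with the filtrations. All these pieces have degree zero, by (\ref{eq_total}) for $L$.

Such an extension is semi-stable if and only if all the pieces are. Indeed, the degree of a subobject is at most the sum of the degrees of the subobjects it generates in the pieces, while a subobject of a piece has the same degree as its preimage. Assertion (2) follows, because every representation of $L$ is a direct summand of some $V|_L$.
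\end{proof}

\section{The basic case}\label{sec_basic}

In this section $[b]\in A(G,\mu)$ is basic and $\kappa=\kappa_G(b)$. We follow the strategy of \cite{CFS}, \S6.

\begin{lemma}\label{lem_basic}
A point $x$ fails to be weakly admissible if and only if $\E_b$ has a reduction $\Qc$ to some $Q_i$ with $\deg\Qc=0$ and $\deg\Qc_x>0$.
\end{lemma}

\begin{proof}
The reduction in Proposition \ref{prop_loci}(3) has degree $-\langle\omega_i,\nu_b\rangle=0$, as $\nu_b$ is central. This proves one implication.

Conversely, let $\Qc$ be as stated, and write $x=hwP_\mu$ as in (\ref{eq_degree}). The isocrystal $\gf_{\Fb}$ has slope zero, so $\E_b(\gf)$ is the trivial bundle on the $F$-vector space of its Frobenius invariants. The subbundle $\Qc\times^{Q_i}\nf_i$ has degree zero. It is therefore semi-stable, hence trivial, hence spanned by an $F$-subspace. So its fibre $\Ad(h)\nf_{i,C}$ equals $D_C$ for a subisocrystal $D$, and $t_N(D)=0$. But $t_H(D)=\langle\det\nf_i,w\mu\rangle$ is positive by (\ref{eq_degree}).
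\end{proof}

\begin{theorem}[\cite{CFS}, Theorem 6.1]\label{thm_basic}
We have $\Fc(G,\mu,b)^a=\Fc(G,\mu,b)^{wa}$ if and only if $B(G,\kappa,\mu^\diamond)$ is fully HN-decomposable.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_loci}(2) and Lemma \ref{lem_minute}, we may assume that $G$ is adjoint.

Suppose that $x$ is weakly admissible and not admissible. Then $\deg\Qc_x>0$ for a reduction $\Qc$ of $\E_b$ to some $Q_i$. Put $s=-\deg\Qc\in\omega_i(\kappa)$. We have $s\geq0$ because $\E_b$ is semi-stable, $s\neq0$ by Lemma \ref{lem_basic}, and $s<\langle\omega_i,w\mu\rangle\leq m_i$ by (\ref{eq_degree}). By Lemma \ref{lem_minute}, the set $B(G,\kappa,\mu^\diamond)$ is not fully HN-decomposable.

Conversely, suppose that it is not fully HN-decomposable. Let $\kappa'=\kappa-\mu^\sharp$. Lemma \ref{lem_minute}, with $e=m_i-s$, shows that the finite set
\[S=\{ev_i\mid i\in I,\ -e\in\omega_i(\kappa'),\ 0<e<m_i\}\]
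is non-empty. Let $ev_i$ be a minimal element. By (\ref{eq_element}) there is $b'\in M_i(\Fb)$ with $\kappa_G(b')=\kappa'$ and Newton cocharacter $-ev_i$. It defines a reduction $\Qc'$ of $\E_{b'}$ to $Q_i$ of degree $e$, whose associated $M_i$-bundle is semi-stable.

By (\ref{eq_average}) we have $ev_i\leq\mu^\diamond$, and applying $-w_0$ gives $[b']\in A(G,-\mu)$. So $\Fc(G,-\mu,b')^a$ is open and non-empty. It therefore contains a point $x'$ of the dense Zariski open subset $Q_iP_{-\mu}/P_{-\mu}$. The bundle $\E_{b',x'}$ is semi-stable with invariant $\kappa$, so we may identify it with $\E_b$. Inverting the modification, we get $x\in\Fc(G,\mu)(C)$ with $\E_{b,x}=\E_{b'}$. This point is not admissible. Moreover $\Qc'=\Qc_x$ for the reduction $\Qc=\Qc'_{x'}$ of $\E_b$, and (\ref{eq_degree}) for $x'$ gives
\[\deg\Qc=e-m_i<0.\]

We claim that $x$ is weakly admissible. If not, Lemma \ref{lem_basic} gives a reduction $\Rc$ of $\E_b$ to some $Q_j$ with $\deg\Rc=0$ and $e':=\deg\Rc_x>0$. By Proposition \ref{prop_reductions} and (\ref{eq_average}),
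\[-e'\in\omega_j(\kappa'),\qquad e'v_j\leq ev_i\leq\frac{e}{m_i}\,\mu^\diamond.\]
Pairing with $\omega_j$ gives $0<e'\leq\frac e{m_i}m_j$, whence $e'<m_j$ and $e'v_j\in S$. By minimality $e'v_j=ev_i$. Proposition \ref{prop_reductions}(3) now gives $\Rc_x=\Qc_x$, that is, $\Rc=\Qc$. This is impossible, as their degrees differ.
\end{proof}

\section{Automorphisms of $\E_b$ and generic points}\label{sec_main}

Let $[b]\in B(G,\mu^\sharp+\e,\mu^\diamond)$ with $\e\in\pi_1(G)_\Gamma$ torsion; every element of $A(G,\mu)$ is of this kind. We keep the representative $b$ and the groups $L$, $U$ of section \ref{sec_HN}.

Let $M$ be the standard Levi subgroup whose simple roots are those of $L$ together with those whose coroots occur in $\mu^\diamond-\nu_b$. It is the unique standard Levi subgroup containing $L$ such that $[b]\in A(M,\mu)$ and $(M,\mu,b)$ is HN-indecomposable. By construction,
\begin{equation}\label{eq_basic_in_M}
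b\text{ is basic in }M\iff M=L\iff\mu^\diamond-\nu_b\in\Q\Phi_L^\vee.
\end{equation}
The element $\kappa_M(b)-\mu^\sharp\in\pi_1(M)_\Gamma$ is a torsion lift of $\e$, which we again call $\e$. It is the only one: the kernel of $\pi_1(M)_\Gamma\to\pi_1(G)_\Gamma$ is generated by one coroot for each orbit $i\not\subseteq\Delta_M$, and pairing with the $\omega_i$ shows that it is free on these generators.

\begin{theorem}[\cite{Ch}, Theorem 4.1]\label{thm_main}
Let $G$ be quasi-split, $\mu$ minuscule and $[b]\in B(G,\mu^\sharp+\e,\mu^\diamond)$. With $M$ as above, the following are equivalent:
\begin{enumerate}
\item $\Fc(G,\mu,b)^a=\Fc(G,\mu,b)^{wa}$;
\item $b$ is basic in $M$, and $B(M,\mu^\sharp+\e,\mu^\diamond)$ is fully HN-decomposable.
\end{enumerate}
\end{theorem}

If $G$ is not quasi-split, then $\nu_b$ and $\mu^\diamond$ lie in the dominant chamber of its quasi-split inner form $H$. HN-decomposability is defined by the standard Levi subgroups of $H$, and the recipe above gives such a subgroup $M^H$.

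\begin{theorem}[\cite{Ch}, Theorem 4.3]\label{thm_general}
Let $G$ be any connected reductive group over $F$, $\mu$ minuscule and $[b]\in B(G,\mu)$.
\begin{enumerate}
\item The inner twisting matches $M^H$ with a Levi subgroup $M$ of $G$ over $F$, and $[b]$ comes from a class $[b_M]\in B(M,\mu)$ with Newton point $\nu_b$.
\item We have $\Fc(G,\mu,b)^a=\Fc(G,\mu,b)^{wa}$ if and only if $[b_M]$ is basic and $B(M,\mu)$ is fully HN-decomposable.
\end{enumerate}
\end{theorem}

Both theorems follow quickly from the next proposition, which we prove afterwards.

\begin{proposition}\label{prop_key}
In the situation of Theorem \ref{thm_main}, suppose that $b$ is not basic in $M$. Then for some $C$ there is a point of $\Fc(G,\mu)(C)$ which is generic over $k$, hence weakly admissible, and which is not admissible.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $b$ is not basic in $M$, both conditions fail by Proposition \ref{prop_key}. Otherwise $M=L$. By Proposition \ref{prop_Levi}, condition (1) is then equivalent to $\Fc(M,\mu,b)^a=\Fc(M,\mu,b)^{wa}$. This is equivalent to (2) by Theorem \ref{thm_basic} for $M$.
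\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
We twist as in \cite{CFS} and \cite{Ch}. Dividing $G$ and its Levi subgroups by the centre of $G$ changes neither the two loci (Proposition \ref{prop_loci}(2)), nor the sets $B(-,\mu)$ (\cite{Ko2}, 6.5), nor the differences $\mu^\diamond-\nu_b$. So let $G$ be adjoint.

Then $G_{\Fb}=H_{\Fb}$, with Frobenius $\Ad(b^*)\sigma$ for some basic $b^*\in H(\Fb)$. The bijection $B(G)\to B(H)$, $[b]\mapsto[bb^*]$, preserves Newton points and adds $\e=\kappa_H(b^*)$ to the Kottwitz invariant (\cite{Ko2}, 3.4). The elements $b$ and $bb^*$ define the same adjoint isocrystal, hence the same two loci.

As explained before Theorem \ref{thm_main}, the class $[bb^*]$ comes from $B(M^H,\mu^\sharp+\e,\mu^\diamond)$, where $\e$ has been lifted to a torsion element of $\pi_1(M^H)_\Gamma$. The basic class of $M^H$ with invariant $\e$ has trivial Newton point, so it maps to $[b^*]$. We may thus take $b^*$ in this class. Twisting $M^H$ by $b^*$ gives a Levi subgroup $M$ of $G$. Multiplication by $b^*$ identifies $B(M,\mu)$ with $B(M^H,\mu^\sharp+\e,\mu^\diamond)$ and preserves Newton points. This proves (1), and (2) becomes Theorem \ref{thm_main} for $H$.
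\end{proof}

It remains to prove Proposition \ref{prop_key}. The series in the following lemma are the usual sections of bundles of positive slope (cf. \cite{FF}, \cite{KL}). What matters here is their value at $\infty$.

\begin{lemma}\label{lem_series}
Let $(D,\varphi)$ be an isocrystal over $\Fb$ with only negative slopes. For every $C_0$ there are an extension $C$ of $C_0$ and an element $\xi\in(D\otimes_{\Fb}\BB_C)^{\varphi=1}$ such that $\theta(\xi)\in D_C$ is generic over $C_0$.
\end{lemma}

\begin{proof}
Let $d_1,\dots,d_r$ be a basis of $D$. Let $R$ be the completion of $C_0[T_1^{1/p^\infty},\dots,T_r^{1/p^\infty}]$ for the Gauss norm with $|T_j|=\frac12$. This norm is multiplicative, so $R$ embeds isometrically in some $C$. Put $a_j=(T_j,T_j^{1/p},\dots)\in C^\flat$ and
\[\xi=\sum_{j=1}^r\sum_{n\in\Z}\varphi^n(d_j)\otimes[a_j^{q^n}].\]
For $n\to-\infty$, the vector $\varphi^n(d_j)$ tends to $0$ because the slopes are negative, and $|[a_j^{q^n}]|_\rho\leq1$. For $n\to+\infty$, its norm grows at most exponentially, and $|[a_j^{q^n}]|_\rho=2^{-q^n}$. So the series converges. It is $\varphi$-invariant, and
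\[\theta(\xi)=\sum_{j,n}\varphi^n(d_j)\,T_j^{q^n}\in D\otimes_{\Fb}R.\]

Let $f$ be a polynomial function on $D_{C_0}$ of degree $m\geq1$. We must show that $f(\theta(\xi))\neq0$. Write the part of degree $m$ of $f$ as $d\mapsto\psi(d,\dots,d)$, with $\psi\neq0$ symmetric and multilinear. For each $n$ the vectors $\varphi^n(d_j)$ form a basis of $D_{C_0}$. So there are indices $j_1,\dots,j_m$ with
\[c:=\psi\big(\varphi(d_{j_1}),\varphi^2(d_{j_2}),\dots,\varphi^m(d_{j_m})\big)\neq0.\]
Consider the monomial $T_{j_1}^{q}T_{j_2}^{q^2}\cdots T_{j_m}^{q^m}$. Up to order, this is its only expression as a product of at most $m$ factors $T_j^{q^n}$ with $n\in\Z$. Indeed, carrying turns any such expression into the base $q$ expansions of the exponents. These have $m$ terms in all, and each carry lowers the number of terms, so no carry can occur. The coefficient of this monomial in $f(\theta(\xi))\in R$ is therefore $m!\,c$, which is not zero.
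\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
Take $C_0$ large enough that there is $l\in L(C_0)$ generic over $k$, and put $y=lP_\mu$. The slopes of $(\uf_{\Fb},\Ad(b)\sigma)$ are the numbers $\langle\alpha,\nu_b\rangle<0$. Apply Lemma \ref{lem_series} to this isocrystal to obtain $C$ and $\xi$. The exponential $\uf\to U$ is an $L$-equivariant isomorphism of varieties over $F$. Hence $\gamma=\exp(\xi)\in U(\BB_C)$ satisfies $b\varphi(\gamma)b^{-1}=\gamma$, and $u=\theta(\gamma)\in U(C)$ is generic over $C_0$.

The pair $(u,l)$ is then generic in $U\times L$ over $k$. The map $U\times L\to G/P_\mu$ is dominant, since $UL$ and $P_\mu$ contain opposite Borel subgroups. So $x=uy$ is generic over $k$, and it is weakly admissible by Lemma \ref{lem_generic}.

By (\ref{eq_action}) we have $\E_{b,x}\simeq\E_{b,y}$, and this bundle is induced from $L$. By (\ref{eq_basic_in_M}), the $\Gamma$-invariant vector $\mu^\diamond-\nu_b$ is not in $\Q\Phi_L^\vee$. So $\langle\chi,\mu^\diamond-\nu_b\rangle\neq0$ for some character $\chi$ of $L$ over $F$. Choose a representation $V$ of $G$ such that $\chi$ is a direct summand of $V|_L$. By (\ref{eq_total}) for $L$, the bundle $\E_{b,x}(V)$ has a direct summand of non-zero degree. Hence $x$ is not admissible.
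\end{proof}

\begin{example}
Let $G=\mathrm{GL}_5$, $\mu=(1,1,0,0,0)$ and $\E_b=\Oc(-\frac12)\oplus\Oc(-\frac13)$. Then $\Fc(G,\mu)$ is the Grassmannian of planes in the fibre of $\E_b$ at $\infty$. The point $y$ is the fibre of the first summand, and $\E_{b,y}=\Oc(\frac12)\oplus\Oc(-\frac13)$. Lemma \ref{lem_series} gives a morphism $\Oc(-\frac12)\to\Oc(-\frac13)$ whose matrix at $\infty$ has six algebraically independent entries. The point $x$ is the graph of this matrix.
\end{example}

\begin{remark}
Our point is defined over a transcendental extension of $k$. This is all that is needed, since the theorems compare adic spaces. The construction of \cite{Ch} gives additional information that we do not recover: it locates a weakly admissible point in a minimal non-basic Newton stratum.
\end{remark}

\end{document}
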